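\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GaS}{\mathbb{G}_a^{\#}}
\newcommand{\GmS}{\mathbb{G}_m^{\#}}
\newcommand{\tGa}{\widetilde{\mathbb{G}}_a}
\newcommand{\tGm}{\widetilde{\mathbb{G}}_m}
\newcommand{\Gap}{\mathcal{G}_a}
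\newcommand{\Gmp}{\mathcal{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\CI}{\mathbf{CI}}
\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\Mod}{\mathbf{Mod}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
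\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title[Additive groups and modulus presheaves]{Tensor products of additive groups with arbitrary modulus presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any perfect field, we determine the Nisnevich reciprocity sheaf attached to the tensor product of one or more cube-invariant additive groups with an arbitrary modulus presheaf. For a proper modulus pair, the answer is dual to the differential forms with modulus on that pair. In characteristic different from two, this extends the binomial decomposition of Hiranouchi and Sugiyama to all coefficients. In characteristic two that decomposition fails, and sheaves of closed and exact forms enter the answer. As an application, we compute tensor products of the canonical lifts of the additive group in characteristic zero and in odd characteristic.
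\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The tensor powers of $\Gm$ among homotopy invariant sheaves with transfers are the Milnor $K$-sheaves. In the theory of reciprocity sheaves the additive group is also available as a factor, and then differential forms appear. Let $k$ be a perfect field of characteristic $p\geq0$. Let $\GaS$ and $\GmS$ be the reduced cube-invariant objects of the modulus pairs $\Gap=(\bP^1,2(\infty))$ and $\Gmp=(\bP^1,(0)+(\infty))$. R\"ulling, Sugiyama and Yamazaki \cite{RSY22} computed the reciprocity sheaves of $\GaS\otimes\GaS$ for $p\neq2$, and of $\GaS\otimes(\GmS)^{\otimes m}$ for $p\neq2,3,5$. Koizumi \cite{Koi22} treated $p=3,5$, and Koizumi and Miyazaki \cite{KM23} proved an analogue for Witt vectors. Recently Hiranouchi and Sugiyama \cite[Theorem~1.1]{HS26} showed that, for $p\neq2$,
\begin{equation}\label{eq:HS}
 h_{0,\Nis}\bigl((\GaS)^{\otimes(n+1)}\otimes(\GmS)^{\otimes m}\bigr)
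 \simeq\bigoplus_{q=0}^n(\Omega^{m+q})^{\oplus\binom nq}.
\end{equation}
Here we retain only the assumption that one factor is $\GaS$. The other factors and the characteristic are arbitrary.

For a modulus presheaf with transfers $H\in\MPST$, put
\[
 \cA_{r,s}(H):=h_{0,\Nis}\bigl((\GaS)^{\otimes r}\otimes(\GmS)^{\otimes s}\otimes H\bigr),
 \qquad \cA(H):=\cA_{1,0}(H),
\]
and $\cA_{r,s}:=\cA_{r,s}(\Z)$. For a proper modulus pair $\cX=(X,D)$ we write $\cX$ in place of $\Ztr(\cX)$. Let $\Omega^*(\cX)$ be the group of absolute forms $\omega$ on $X\smallsetminus|D|$ such that $g\omega$ and $\d g\wedge\omega$ are regular for every local equation $g$ of $D$. If $X$ is singular, regularity is tested on discrete valuation rings (see Section~\ref{sec:forms}). This is a graded right module over $\Lambda:=\Omega^*_k$. We define sheaves with transfers by
\[
 \cD^q(\cX)(U):=\Hom_\Lambda\bigl(\Omega^*(\cX),\Omega^{*+q}(U)\bigr)\qquad(U\in\Sm),
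\]
where the homomorphisms are graded. The main theorem reads as follows.

\begin{thm}[Theorem~\ref{thm:decomp}]\label{thm:main}
Let $k$ be a perfect field of characteristic $\neq2$, and let $n,m\geq0$.
\begin{enumerate}
\item For every proper modulus pair $\cX$ and every $H\in\MPST$, there are natural isomorphisms
\[
 \cA_{n+1,m}(\cX)\simeq\bigoplus_{q=0}^n\cD^{m+q}(\cX)^{\oplus\binom nq},
 \qquad
 \cA_{n+1,m}(H)\simeq\bigoplus_{q=0}^n\cA_{1,m+q}(H)^{\oplus\binom nq}.
\]
\item Suppose that $p>2$ or that $k$ is algebraic over $\Q$. Then
\[
 h_{0,\Nis}(\GaS\otimes H)\simeq\bigoplus_{q\geq0}V_q(H)\otimes_k\Omega^q,
\]
where $V$ is a colimit-preserving functor from $\MPST$ to graded $k$-vector spaces with $V_q(\cX)=\Omega^q(\cX)^\vee$ and $V(H\otimes H')\simeq V(H)\otimes_kV(H')$.
\end{enumerate}
\end{thm}

Formula \eqref{eq:HS} is the case $\cX=(\Spec k,\varnothing)$. Its binomial coefficients come from the K\"unneth formula and the two forms $t,\d t$ on $\Gap$. In terms of zero-cycles, the theorem computes the kernel of
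\[
 \CH_0\bigl((\Gap\otimes\cX)_K\bigr)\to\CH_0(\cX_K)
\]
for every function field $K/k$. There is no condition on the singularities of $X$ along $D$, and resolution of singularities is not assumed in positive characteristic.

In characteristic two, we also need the sheaves $B^q\subset Z^q\subset\Omega^q$ of locally exact and of closed forms. Let $J^\bullet$ be the sequence
\begin{equation}\label{eq:J}
 \Omega^0/B^0\xrightarrow{\d}\Omega^1\xrightarrow{\pi}\Omega^1/B^1\xrightarrow{\d}\Omega^2\xrightarrow{\pi}\Omega^2/B^2\to\cdots,
\end{equation}
indexed from zero, where $\pi$ is the projection. Let $J^\bullet(\cX)$ be the sequence of its sections with modulus, defined in Section~\ref{sec:forms}.

\begin{thm}[Theorem~\ref{thm:two}]\label{thm:twoin}
Let $k$ be a perfect field of characteristic two. Then $\cA(\cX)(U)$ is the group of $k$-linear morphisms of sequences $J^\bullet(\cX)\to J^\bullet(U)$. For every $H\in\MPST$, the sheaf $\cA(H)$ is a direct sum of copies of the sheaves $\Omega^q$, $Z^q$, $B^q$ and $\Omega^q/B^q$. Moreover,
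\[
 \cA_{n+1,m}\simeq Z^m\oplus\bigoplus_{q=0}^n(\Omega^{m+q})^{\oplus c_{n,q}},
 \qquad\text{where}\quad
 \sum_qc_{n,q}x^q=\sum_{j=1}^n(2+x)^j.
\]
\end{thm}

For example, when $p=2$ we have $Z^0\simeq\Ga$, and
\[
 \cA_{1,m}\simeq Z^m,\qquad
 \cA_{2,0}\simeq\Ga^{\oplus3}\oplus\Omega^1,\qquad
 \cA_{3,0}\simeq\Ga^{\oplus7}\oplus(\Omega^1)^{\oplus5}\oplus\Omega^2.
\]

Section~\ref{sec:can} applies Theorem~\ref{thm:main} to the canonical lifts $\widetilde F=\omega^{\CI}F$, through which the tensor product of reciprocity sheaves is defined. The formulas obtained for these lifts in \cite{RSY22} require $p=0$, and it is noted there that they fail for $p>0$. The following is the case of trivial coefficients of our result.

\begin{thm}[Theorem~\ref{thm:can}]\label{thm:canin}
If $p=0$, then \eqref{eq:HS} holds with $\tGa,\tGm$ in place of $\GaS,\GmS$. If $p>2$ and $n\geq1$, then
\[
 h_{0,\Nis}\bigl(\tGa^{\otimes(n+1)}\otimes\tGm^{\otimes m}\bigr)\simeq\Omega^{n+m}/B^{n+m}.
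\]
\end{thm}

The proof of \eqref{eq:HS} in \cite{HS26} constructs inverse maps on symbols. We use instead that $\cA(H)$ is an $\cO$-module with transfers whose scalar multiplication has bounded ramification. We show that sheaves of differential forms are projective generators for such modules. The key step is a Laurent expansion on the punctured line (Proposition~\ref{prop:line}). Appendix~\ref{app} supplies the presentations needed when $p=2$.

Several ingredients have precedents. The filtration defining $\Omega^*(\cX)$ is due to R\"ulling and Saito \cite{RS21,RS22}, and Lemma~\ref{lem:pole} is a special case of one inclusion in their Abbes--Saito formula \cite{RS22}. We give a direct proof of that case. Theorem~\ref{thm:main}(2) is analogous to the description of modules over a mixed Weil cohomology by Cisinski and D\'eglise \cite{CD12}. The special role of the prime two is already visible in van der Kallen's computation of $K_2$ of the dual numbers \cite{vdK71}.

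\subsection*{Notation}
A \emph{function field} is a finitely generated extension of $k$. All differentials are absolute. We write $\bT$ for the scheme $\bA^1\smallsetminus\{0\}$, and $\nu_N\colon\bT\to\bT$ for $t\mapsto t^N$. The symbols $\Ga=\cO$ and $\Gm$ denote objects of the category $\NST$ of Nisnevich sheaves with transfers. Morphisms and tensor products of sheaves are taken in $\NST$. For $F\in\NST$ and $S\in\Sm$, put $F^S:=F(S\times-)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reciprocity sheaves and local symbols}
Our conventions are those of \cite{RSY22} and \cite[Section~2]{HS26}. All modulus pairs are proper, and $\cX^\circ$ is the interior of $\cX$. The functor $\omega_!$ is monoidal, and $h_{0,\Nis}=a_{\Nis}\omega_!h_0^{\bcube}\colon\MPST\to\NST$ preserves colimits. The sheaf $h_{0,\Nis}(H\otimes H')$ does not change if $H$ is replaced by $h_0^{\bcube}H$ \cite[Lemma~3.9]{RSY22}.

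Consequently, $\cA_{r,s}(\cX)$ is the direct summand of $h_{0,\Nis}(\Gap^{\otimes r}\otimes\Gmp^{\otimes s}\otimes\cX)$ cut out by the base points $0\in\bA^1$ and $1\in\bT$. It is a quotient of $\Ga^{\otimes r}\otimes\Gm^{\otimes s}\otimes\Ztr(\cX^\circ)$. We write $[a_1,\dots,a_r;b_1,\dots,b_s;x]$ for the image of a pure tensor. On a function field, a tensor product in $\NST$ is generated by the traces of pure tensors over finite extensions.

Let $F\in\RSC_{\Nis}$. A section of $F(\cX^\circ)$ \emph{has modulus} $\cX$ if it factors through $h_0(\cX)$. These sections form the group $\widetilde F(\cX)$. We use the following known facts.

\begin{enumerate}[label=\textup{(R\arabic*)}]
\item The functor $h_{0,\Nis}$ takes values in $\RSC_{\Nis}$, which is closed under subobjects, quotients and direct sums in $\NST$. For connected $U\in\Sm$, the map $F(U)\to F(k(U))$ is injective. In particular, isomorphisms are detected on function fields. See \cite{KSY16,KSY22} and \cite[Theorems~0.1 and~3.1]{Sai20}.

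\item Let $\sigma\in F(\cY^\circ\times U)$. The condition that $\sigma$ has modulus $\cY\otimes\cX$ for some $\cX$ with $\cX^\circ=U$ is Nisnevich local on $U$. This follows from the sheaf property of $\tau_!\widetilde F$ \cite[Corollary~4.16]{RS21}. If the condition holds and $(X,D)$ is any pair with interior $U$, one can take $\cX=(X,ND)$ for $N\gg0$.

\item Let $C$ be a regular projective curve over a function field $K$. For closed points $x\in C$ there are bilinear local symbols
\[
 (-,-)_x\colon F(K(C))\times K(C)^\times\to F(K),
\]
natural in $F$ \cite[Section~5]{KSY16}. They satisfy $\sum_x(s,f)_x=0$, and $(s,1+\fm_x^N)_x=0$ for $N\gg0$. If $s$ is regular at $x$, then $(s,f)_x=v_x(f)\Tr_{K(x)/K}s(x)$. For $F=\Omega^q$, one has $(\omega,f)_x=\Res_x(\omega\wedge\dlog f)$ \cite[Section~2]{IR17}.

Recall that $h_0(\cX)(K)=\CH_0(\cX_K)$. By (R1) and weak approximation, $s$ therefore has modulus $\cX=(X,D)$ if and only if $(\rho^*s,f)_x=0$ for all $K$, all $\rho\colon C\to X$ with $\rho(C)\not\subset|D|$, all $x\in|\rho^*D|$, and all $f$ congruent to $1$ modulo $\rho^*D$ at $x$.

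\item Let $\bW_r=(1+T\cO[T])/(T^{r+1})$ be the sheaf of big Witt vectors, with $[t]=1-tT$ and $\bW_1=\Ga$. By \cite{RY16} and \cite[Proposition~1.1]{Koi22},
\begin{align*}
 h_{0,\Nis}(\bP^1,(r+1)(\infty))&\simeq\Z\oplus\bW_r,\\
 h_{0,\Nis}(\bP^1,(r+1)(0)+(r+1)(\infty))&\simeq\Z\oplus\Gm\oplus\bW_r\oplus\bW_r,
\end{align*}
where a point $t$ maps to $(1,[t])$ and to $(1,t,[t^{-1}],[t])$, respectively.

\item One has $h_{0,\Nis}((\GmS)^{\otimes q})\simeq\mathcal K^M_q$ \cite[Proposition~5.6]{RSY22}. If $p\neq2$, then $[a;b_1,\dots,b_q]\mapsto a\dlog b_1\wedge\dots\wedge\dlog b_q$ is an isomorphism $\cA_{1,q}\simeq\Omega^q$. See \cite[Theorem~5.19]{RSY22}, \cite{Koi22} and \cite[Theorem~2.5]{HS26}.
\end{enumerate}

By (R4), every $s\in F(\bT)$ can be written as
\begin{equation}\label{eq:split}
 s(t)=s_0+\phi(t)+w_0([t^{-1}])+w_\infty([t]),
\end{equation}
with $s_0\in F(k)$ and morphisms $\phi\colon\Gm\to F$ and $w_0,w_\infty\colon\bW_r\to F$. The third term extends to $\bP^1\smallsetminus\{0\}$, and the fourth to $\bA^1$. Since $\nu_{N*}[t]=1-tT^N$, we have
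\begin{equation}\label{eq:push}
 \nu_{N*}s=Ns_0+\phi(t)\qquad\text{for odd }N>r.
\end{equation}
Combining (R3) and (R4) gives two further consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(s,g)_0=0$ for all $K$ and all $g\in K(t)$ that are units at $0$, then $\phi=w_0=0$. Hence $s$ extends to $\bA^1$.
\item Suppose that $s$ extends to $\bA^1$ and has a modulus of multiplicity $r+1$ at $\infty$. Then $s(t)=s(0)+w([t])$ for a morphism $w\colon\bW_r\to F$.
\end{enumerate}
We also use that $\d$, $\dlog$, the wedge product and the inverse Cartier operator $C^{-1}\colon\Omega^q\xrightarrow{\simeq}Z^q/B^q$ are compatible with transfers; see \cite[Appendices~A and~B]{KSY16}.

\subsection{Differential forms with modulus}\label{sec:forms}
Let $R$ be a \emph{geometric} discrete valuation ring, that is, the local ring of a point of codimension one on a smooth $k$-scheme. Let $L$ be its fraction field and $t$ a uniformizer. For $n\geq0$, put
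\[
 \fil_n\Omega^q_L:=\{\omega\in\Omega_L^q\mid g\omega\in\Omega^q_R\text{ and }\d g\wedge\omega\in\Omega^{q+1}_R\text{ for all }g\in t^nR\}.
\]
It is enough to test one generator $g$. This group is $t^{-n}\Omega^q_R$ if $n=0$ in $k$, and $t^{1-n}\Omega^q_R(\log t)$ otherwise. For $p=2$ we also put
\[
 \fil_n(\Omega^q_L/B^q_L):=\pi(\fil_n\Omega^q_L)+C^{-1}(\fil_n\Omega^q_L).
\]
Note that for $q=0$ this is larger than $\fil_n\Omega_L^0$ in general, although $B^0=0$.

\begin{dfn}
For $\cX=(X,D)$, let $\Omega^q(\cX)$ be the group of $\omega\in\Omega^q(\cX^\circ)$ with the following property: $\rho^*\omega\in\fil_{v(\rho^*D)}$ for every geometric $R$ and every $k$-morphism $\rho\colon\Spec R\to X$ sending the generic point into $\cX^\circ$. For $p=2$, define $(\Omega^q/B^q)(\cX)$ in the same way. This defines $J^i(\cX)$ for each term of \eqref{eq:J}.
\end{dfn}

If $X$ is smooth, this agrees with the description in the introduction, because regularity of a form can be checked in codimension one.

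\begin{lem}\label{lem:fil}
One has $\fil_n\wedge\fil_{n'}\subset\fil_{n+n'}$ and $\d\fil_n\subset\fil_n$. If $p>0$, then
\[
 B^{q+1}_L\cap\fil_n\Omega_L^{q+1}=\d\fil_n\Omega^q_L.
\]
\end{lem}

\begin{proof}
The inclusions follow from the Leibniz rule. Let $p>0$, and choose a $p$-basis $x_0=t,x_1,\dots,x_r$ of $R$. The contraction $\iota_l$ with $x_l\,\partial/\partial x_l$ preserves $\fil_n$. The operator $\mathcal L_l=\d\iota_l+\iota_l\d$ acts on $L^px^w\bigwedge_{i\in I}\dlog x_i$ by the exponent $w_l$, for $w\in\{0,\dots,p-1\}^{r+1}$. Thus $\prod_l(1-\mathcal L_l^{p-1})$ is the projector onto the part with $w=0$, and it kills exact forms. It has the form $1-\d h-h\d$ with $h$ preserving $\fil_n$. Hence $\omega=\d h\omega$ for every exact $\omega$.
\end{proof}

\begin{lem}\label{lem:kunneth}
Let $k_0\subset k$ be a subfield with $\Omega^1_{k_0}=0$, and let $\cY=(Y,E)$ be a modulus pair over $k_0$. Assume that $k_0=k$ or that $Y$ is smooth. Then, for every $\cX$ over $k$,
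\[
 \Omega^*(\cY_k\otimes\cX)=\Omega^*(\cY)\otimes_{k_0}\Omega^*(\cX).
\]
\end{lem}

\begin{proof}
Both sides lie in $\Omega^*(\cY^\circ)\otimes_{k_0}\Omega^*(\cX^\circ)$, and Lemma~\ref{lem:fil} gives the inclusion $\supset$. Conversely, take $\omega=\sum\eta_i\otimes\omega_i$ in the left side, with the $\eta_i$ linearly independent. Given $\rho\colon\Spec R\to X$, let $g\in R$ define $\rho^*D$. The forms $g\omega$ and $\d g\wedge\omega$ are regular in codimension one on $\cY^\circ\times_{k_0}\Spec R$, and hence regular. Therefore all $g\rho^*\omega_i$ and $\d g\wedge\rho^*\omega_i$ are regular. This shows $\omega\in\Omega^*(\cY^\circ)\otimes\Omega^*(\cX)$. The same argument gives $\omega\in\Omega^*(\cY)\otimes\Omega^*(\cX^\circ)$. The intersection of these two spaces is the right side.
\end{proof}

Over the prime field, $\Omega^*(\Gmp)$ has the basis $1,\dlog t$. The space $\Omega^*(\Gap)$ has the basis $1,t,\d t$ if $p\neq2$, and $1,t,t^2,\d t$ if $p=2$.

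\subsection{Bounded modules}
Let $M\in\RSC_{\Nis}$ be a module over the ring object $\Ga$ of $\NST$. Thus $M$ is an $\cO$-module, and for a finite surjective morphism $f$ we have the projection formulas
\[
 f_*(f^*a\cdot s)=a\cdot f_*s,\qquad f_*(a\cdot f^*s)=f_*a\cdot s.
\]
Let $z$ be the coordinate of $\Gap$, and put
\[
 M\langle\cX\rangle:=\{s\in M(\cX^\circ)\mid z\cdot s\text{ has modulus }\Gap\otimes\cX\}.
\]

\begin{dfn}
The module $M$ is \emph{bounded} if each of its sections lies in some $M\langle\cX\rangle$. We write $\Mod$ for the category of bounded modules, and $\Hom_\cO$ for its morphisms.
\end{dfn}

\begin{lem}\label{lem:mod}
Let $M\in\Mod$.
\begin{enumerate}
\item Submodules, quotients and direct sums of bounded modules are bounded. So is $M^S$ for $S\in\Sm$.
\item One has $\cA(H)\in\Mod$ for all $H$, and $\Hom_\cO(\cA(\cX),M)=M\langle\cX\rangle$.
\item If $\phi\colon\Gm^{\otimes q}\to M$ is a morphism, then $\phi(t_1,\dots,t_q)\in M\langle\Gmp^{\otimes q}\rangle$. Hence $\phi$ extends to a module homomorphism $\cA_{1,q}\to M$.
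\end{enumerate}
\end{lem}

\begin{proof}
(1) Submodules and sums are clear, and quotients follow from (R2). A section $s\in M(S\times U)$ lies in $M\langle\mathcal S\otimes\cX\rangle$ for suitable pairs with interiors $S$ and $U$. Then $z\cdot s$, viewed as a section of $M^S$, has modulus $\Gap\otimes\cX$.

(2) Multiplication on $\bA^1$ defines a morphism $\Gap\otimes\Gap\to\Gap$ and makes $\GaS$ a ring object; compare \cite[Section~4]{HS26}. The cube-invariant presheaf $H'=h_0^{\bcube}(\GaS\otimes H)$ is a $\GaS$-module, so $\cA(H)$ is a $\Ga$-module. For $s\in H'(\cY)$ we have $z\cdot s\in H'(\Gap\otimes\cY)$. Every section of $\cA(H)$ comes locally from such an $s$, and (R2) gives boundedness. Finally, a section $s\in M(\cX^\circ)$ is the same as a module homomorphism $\Ga\otimes\Ztr(\cX^\circ)\to M$. It factors through $\cA(\cX)$ exactly when $z\cdot s$ factors through $h_0(\Gap\otimes\cX)$. This last argument does not use that $M$ is bounded.

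(3) For large odd $N$, the section lies in $M\langle(\bP^1,N(0)+N(\infty))^{\otimes q}\rangle$. The transpose of $\nu_N$ is a morphism $\Gmp\to(\bP^1,N(0)+N(\infty))$. Pulling back along it in each variable fixes the section, since the norm of $t^{1/N}$ is $t$.
\end{proof}

For $p=2$, let $\Fr_*\Omega^q$ be the sheaf $\Omega^q$ with the action $a\cdot\omega=a^2\omega$. We give $Z^q$, $B^q$ and the $J^i$ this twisted action. Then $\d$, $\pi$ and $C^{-1}\colon\Omega^q\to J^{2q}$ are module homomorphisms. Part (2) of the next proposition is due to R\"ulling and Saito; see \cite[Theorem~6.4]{RS21} and \cite[Theorem~6.6]{RS22}. One residue computation proves all three parts.

\begin{prop}\label{prop:forms}
Let $\cX$ be a modulus pair.
\begin{enumerate}
\item The module $\Omega^q$ is bounded, and $\Omega^q\langle\cX\rangle=\Omega^q(\cX)$.
\item If $p=0$ or $q\geq1$, then $\widetilde{\Omega^q}(\cX)=\Omega^q(\cX)$.
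\item If $p=2$, then $J^i$ is bounded, and $J^i\langle\cX\rangle=J^i(\cX)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\omega\in\fil_n$ and $f\in1+t^nR$ with $n\geq1$, then $\omega\wedge\dlog f$ is regular. So (R3) gives $\Omega^q(\cX)\subset\widetilde{\Omega^q}(\cX)$. We have $z\in\Omega^0(\Gap)$, and also $z^2\in\Omega^0(\Gap)$ if $p=2$. Moreover,
\[
 z\cdot(\pi\omega+C^{-1}\omega')=\pi(z^2\omega)+C^{-1}(z\omega').
\]
Thus Lemma~\ref{lem:fil} and (R3) give the inclusions $\supset$ in (1) and (3). Each module in question is generated by the section $t_0\,\d t_1\wedge\dots\wedge\d t_q$. It is therefore a quotient of $\cA(\Gap^{\otimes(q+1)})$, and hence bounded.

For the opposite inclusions, take $\rho\colon\Spec R\to X$ with $n=v(\rho^*D)\geq1$. Choose $x_1,\dots,x_r\in R$ lifting a separating transcendence basis of the residue field $\kappa$. Then $R$ is the local ring of a regular projective curve over $k(x_1,\dots,x_r)$ at a point with separable residue field. After base change to $K=\kappa(c)$, with $c$ an indeterminate, we obtain a rational point $x$ with parameter $t$. Expand $\omega\in\Omega^q_L$ as
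\[
 \omega=\sum_jt^{-j}(\alpha_j+\beta_j\wedge\dlog t),\qquad\alpha_j\in\Omega_\kappa^q,\quad\beta_j\in\Omega_\kappa^{q-1}.
\]
Then $\omega\in\fil_n$ means that $\beta_j=0$ for $j\geq n$, that $\alpha_j=0$ for $j>n$, and that $n\alpha_n=0$. For $h\geq0$ and $i\geq n$, we have
\begin{equation}\label{eq:res}
 (t^h\omega,1-ct^i)_x=\sum_{l\geq1}c^l\bigl(\beta_{il+h}\wedge\dlog c-i\alpha_{il+h}\bigr).
\end{equation}
If this vanishes, then $\beta_{i+h}=0$ and $i\alpha_{i+h}=0$.

If $\omega$ comes from $\Omega^q\langle\cX\rangle$, then \eqref{eq:res} vanishes for all $h$ and $i$, by (R3) with $z=t^h$. Taking $i=n$ and $i=n+1$ gives $\omega\in\fil_n$. This proves (1).

In (2) we know the vanishing for $h=0$, so $\beta_j=0$ and $j\alpha_j=0$ for $j\geq n$. This suffices if $p=0$. If $p>0$, it shows that the contraction of $t^n\omega$ with $\partial/\partial t$ is regular. Replacing $x_l$ by $x_l+t$ gives the same for $\partial/\partial t-\partial/\partial x_l$. Since $q\geq1$, the form $t^n\omega$ is regular. Together with $n\alpha_n=0$, this proves (2).

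Setting $z=1$ shows that $J^i\langle\cX\rangle\subset\widetilde{J^i}(\cX)$. So (3) follows from (2) when $i$ is odd. Let $s\in J^{2q}\langle\cX\rangle$. Then $\d s\in\Omega^{q+1}(\cX)$. By Lemma~\ref{lem:fil}, we can write $\rho^*s=\pi\omega+C^{-1}\omega'$ with $\omega\in\fil_n$ and $\omega'\in\Omega^q_L$. For $f=1-ct^i$ we get
\[
 0=(t^h\cdot\rho^*s,f)_x=C^{-1}(t^h\omega',f)_x.
\]
Since $C^{-1}$ is injective, the proof of (1) gives $\omega'\in\fil_n$.
\end{proof}

\section{Main Result}\label{sec:main}

\subsection{Sections on the punctured line}
We first show that a pole of a section can be removed by scalar multiplication.

\begin{lem}\label{lem:pole}
Let $M\in\Mod$, $n\geq1$ and $s\in M\langle\bP^1,n(0)+n(\infty)\rangle$. Then $t^ns\in M(\bT)$ extends to $\bA^1$.
\end{lem}

\begin{proof}
By (a), it suffices to show that $(t^ns,g)_0=0$ for every function field $K$ and every $g\in K(t)$ that is a unit at $0$. Let $Y=\bP^1\times\bP^1$ over $K$, with coordinates $(z,t)$. The section $\sigma=z\cdot s(t)$ has modulus
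\[
 D=2(z=\infty)+n(t=0)+n(t=\infty).
\]
Consider the rational function
\[
 \Phi=\frac{(z-t^n)(1+zt^n)}{z(1+zt^n-t^{2n})}=1-\frac{t^n}{z(1+zt^n-t^{2n})}.
\]
The orders of $\Phi-1$ along the three components of $D$ are $2,n,n$. Hence $\Sigma:=|\dv\Phi|\cap|D|$ is finite, and $\Phi\equiv1\bmod D$ at every point of $|D|\smallsetminus\Sigma$. The set $\Sigma$ meets every component of $\dv\Phi$, since $Y\smallsetminus|D|$ is affine. It contains $o=(0,0)$, $(0,\infty)$ and $(\infty,\infty)$, so it also meets every component of $D$.

For a large integer $N$, choose $G\in K(Y)$ with $G\equiv g(t)\bmod\fm_o^N$ and $G\equiv1\bmod\fm_y^N$ for all $y\in\Sigma\smallsetminus\{o\}$. Then $\dv G$ avoids $\Sigma$. Thus $\zeta=\dv G\cdot\dv\Phi$ is a proper intersection, supported outside $|D|$. We evaluate $\sigma$ on this zero-cycle in two ways. Below, $C$ runs over the normalizations of the integral curves in $Y$.

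First, $\zeta=\sum_Cv_C(G)\dv_C\Phi$. On each curve occurring here we have $\Phi\equiv1\bmod D$, so $\sigma(\zeta)=0$. Second, $\zeta=\sum_Cv_C(\Phi)\dv_CG$, and (R3) gives
\[
 0=\sum_Cv_C(\Phi)\sum_{x\in C\text{ over }\Sigma}(\sigma|_C,G)_x.
\]
The finitely many pairs $(C,x)$ in this sum do not depend on $G$. So for large $N$ only the points over $o$ contribute, and at these points $G$ can be replaced by $g$. Near $o$, the divisor of $\Phi$ is $(z=t^n)-(z=0)$. The restrictions of $\sigma$ to these two curves are $t^ns$ and $0$. Therefore $(t^ns,g)_0=0$.
\end{proof}

When $p=2$, we call a morphism $\lambda\colon\Ga\to M$ \emph{semilinear} if $\lambda(a^2b)=a\lambda(b)$ identically.

\begin{prop}\label{prop:line}
For $M\in\Mod$, the $k[t,t^{-1}]$-module $M(\bT)$ is generated by $M(k)$, by the sections $\phi(t)$ with $\phi\colon\Gm\to M$, and, if $p=2$, by the sections $\lambda(t)$ with $\lambda\colon\Ga\to M$ semilinear.
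\end{prop}

\begin{proof}
Put $Q_+=M(\bA^1)$, $Q_-=M(\bP^1\smallsetminus\{0\})$ and $Q_n=Q_+\cap t^nQ_-$. Let $\Gamma$ be the group of the sections $\phi(t)$. By \eqref{eq:split}, we have $M(\bT)=Q_++Q_-+\Gamma$. Apply Lemma~\ref{lem:pole} to the coordinates $t$ and $t^{-1}$. It shows that every section lies in $t^{-n}Q_{2n}$ for some $n$. By Lemma~\ref{lem:mod}(3), it also gives
\[
 t\Gamma\subset Q_+,\qquad\Gamma\subset tQ_-.
\]
Let $s\in Q_n$ with $n\geq2$. Write $t^{-1}s=s_++s_-+\phi$ with $s_\pm\in Q_\pm$ and $\phi\in\Gamma$. Then $s_+=t^{-1}s-s_--\phi$ lies in $Q_{n-1}$, and $ts_-=s-ts_+-t\phi$ lies in $Q_1$. By induction, $M(\bT)$ is generated by $\Gamma$ and $Q_1$.

Now let $s\in Q_1$, so that $s(t)=ts'(1/t)$ with $s'\in Q_+$. Put
\[
 \lambda(t)=s(t)-s(0)-ts'(0),\qquad\mu(t)=s'(t)-s'(0)-ts(0).
\]
These sections lie in $Q_+$, vanish at $0$, and satisfy
\begin{equation}\label{eq:lm}
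 \lambda(t)=t\mu(1/t),\qquad\mu(t)=t\lambda(1/t).
\end{equation}
Pull back $z\cdot\mu$ along $t\mapsto(t,1/t)$. Since $M$ is bounded, this shows that $\lambda$ has a modulus of multiplicity $2$ at $\infty$. By (b), $\lambda$ is a morphism $\Ga\to M$. By symmetry, so is $\mu$.

If $p\neq2$, then
\[
 2\mu(t)=\mu(2t)=2t\lambda(1/(2t))=t\lambda(1/t)=\mu(t).
\]
Hence $\mu=\lambda=0$. If $p=2$, we use Hua's identity over $k(a,b)$. For $c=a+a^2b$, it says that $c^{-1}=a^{-1}+(b^{-1}+a)^{-1}$. By \eqref{eq:lm},
\[
 \lambda(c)=c\mu(c^{-1})=(1+ab)\lambda(a)+ab\,\lambda(b^{-1}+a)=\lambda(a)+a\mu(b).
\]
Thus $\lambda(a^2b)=a\mu(b)$, and this holds on $\bA^2$ by (R1). Setting $a=1$ gives $\lambda=\mu$. So $\lambda$ is semilinear.
\end{proof}

\subsection{Projective generators}

\begin{lem}\label{lem:tori}
Let $M'\subset M$ be bounded modules. If $M'(\bT^r)=M(\bT^r)$ for all $r\geq0$, then $M'=M$.
\end{lem}

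\begin{proof}
Let $f\colon U'\to U$ be a finite \'etale morphism of essentially smooth affine schemes. Let $\sum a_i\otimes b_i$ be the idempotent of the diagonal in $U'\times_UU'$. Base change and the projection formula give
\begin{equation}\label{eq:etale}
 s=\sum_ia_i\,f^*f_*(b_is)\qquad(s\in M(U')).
\end{equation}
We prove $M'(L)=M(L)$ for function fields $L$ by induction on the transcendence degree, for all pairs $M'\subset M$ at once. By \eqref{eq:etale}, the assertion passes to finite separable extensions. This settles transcendence degree zero and reduces the induction step to $L=K(t)$. The induction hypothesis for $(M')^{\bT}\subset M^{\bT}$ gives $M'(\bT_{K'})=M(\bT_{K'})$ for all finite $K'/K$.

Take $s\in M(U)$, where $U=\Spec K[t,1/g]$ and $g$ is nonconstant. If $p>0$, the map $t\mapsto t+g(t)^{-p}$ is finite \'etale from $U$ to $\bA^1_K$. Then \eqref{eq:etale} shows that $s\in M'(L)$.

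If $p=0$, we use a partial fraction decomposition, following Voevodsky's method for open subsets of the line \cite[Lecture~22]{MVW06}. By taking traces, we may assume that the roots $a_1,\dots,a_r$ of $g$ lie in $K$. Regard $s$ as a section on the $t$-line over $K(x)$. Choose $N$ such that its local symbols at the $a_i$ and at $\infty$ vanish on $1+\fm^N$. There are $h_0,\dots,h_r\in K[x][t]$, monic in $t$, with
\begin{gather*}
 h_i\equiv t-x\bmod(t-a_i)^N\quad(i\geq1),\qquad
 h_i\equiv1\bmod(t-a_j)^N\quad(j\neq i),\\
 (t-x)h_0/(h_1\cdots h_r)\equiv1\bmod\fm_\infty^N.
\end{gather*}
Indeed, the last condition involves only the degrees and the leading $N$ coefficients. For large degrees, the other conditions are then solved by the Chinese remainder theorem. The reciprocity law gives
\[
 s(x)=\sum_{i=1}^r(\dv h_i)^*s-(\dv h_0)^*s.
\]
For $i\geq1$, the cycle $\dv h_i$ is a finite correspondence from $\bA^1_K\smallsetminus\{a_i\}\simeq\bT_K$ to $U$. The cycle $\dv h_0$ is one from $\bA^1_K$ to $U$. Hence every term on the right lies in $M'(K(x))$. We conclude by (R1).
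\end{proof}

The \emph{standard modules} are the $\Omega^q$ if $p\neq2$. If $p=2$, they are
\[
 P_{2q}:=Z^q,\qquad P_{2q+1}:=\Fr_*\Omega^q\qquad(q\geq0).
\]
They are bounded by Proposition~\ref{prop:forms} and Lemma~\ref{lem:mod}(1).

\begin{prop}\label{prop:gen}
Every bounded module $M$ is a quotient of a direct sum of standard modules.
\end{prop}

\begin{proof}
Let $M'\subset M$ be the sum of the images of all homomorphisms from standard modules. Put $M_{\mathrm m}(S)=\Hom(\Gm,M^S)$. For $p=2$, let $M_{\mathrm a}(S)$ be the group of semilinear morphisms $\Ga\to M^S$. For $p\neq2$, put $M_{\mathrm a}=0$. These are submodules of $M^{\bT}$ and $M^{\bA^1}$, so they are bounded.

Proposition~\ref{prop:line}, applied to $M^S$, shows that $M(S\times\bT)$ is generated by $M(S)$, $M_{\mathrm m}(S)$ and $M_{\mathrm a}(S)$. By induction on $r$, the $\cO(\bT^r)$-module $M(\bT^r)$ is generated by values on units of morphisms
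\[
 \psi\colon\Ga^{\otimes j}\otimes\Gm^{\otimes q}\to M
\]
that are semilinear in each additive variable, where $j=0$ if $p\neq2$. By Lemma~\ref{lem:tori}, it suffices to show that these values lie in $M'$.

For $j=0$, this follows from Lemma~\ref{lem:mod}(3), because $\cA_{1,q}$ is standard by (R5) and Proposition~\ref{prop:app}(1). For $j=1$ it follows from Proposition~\ref{prop:app}(2).

Let $j\geq2$, so that $p=2$. We display only the first two variables, and put
\[
 \psi'(x;t)=\psi(x/t,t)-\psi(x,1).
\]
Regard $\psi'$ as an element of $M^S(\bT)$, where $S$ carries all variables except $t$. For odd $N$, semilinearity gives $\nu_N^*\psi'=\psi'$. Hence $\nu_{N*}\psi'=N\psi'=\psi'$. Since $\psi'(x;1)=0$, formula \eqref{eq:push} shows that $\psi'$ is a morphism from $\Gm$ in the variable $t$. It remains a semilinear morphism in $x$, and it inherits the properties of $\psi$ in the other variables. The identity $\psi(x,t)=\psi(xt,1)+\psi'(xt;t)$ now reduces us to $j-1$.
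\end{proof}

\begin{prop}\label{prop:equiv}
The functors $\Hom_\cO(P,-)$, for $P$ standard, give an equivalence of $\Mod$ with the following category.
\begin{enumerate}
\item If $p\neq2$: graded $\Lambda$-modules $V=\bigoplus_{q\geq0}V_q$ with $\Lambda^jV_q\subset V_{q-j}$.
\item If $p=2$: sequences of $k$-vector spaces $V_0\leftarrow V_1\leftarrow V_2\leftarrow\cdots$ in which every composite $V_{2q+2}\to V_{2q}$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
We compute the homomorphisms between standard modules. Put $\eta_q=\dlog t_1\wedge\dots\wedge\dlog t_q$. The modules $\Omega^q$ and $Z^q$ are generated by $\eta_q$, by (R5) and Proposition~\ref{prop:app}(1). The module $\Fr_*\Omega^q$ is generated by the form $x\eta_q$ on $\bA^1\times\bT^q$. If a form on $S\times\bT$ satisfies $\omega(tt')=\omega(t)+\omega(t')$, then comparison of Laurent coefficients gives $\omega=\dlog t\wedge\alpha$ with $\alpha\in\Omega^*(S)$. It follows that
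\[
 \Hom_\cO(\Omega^q,\Omega^{q+j})=\Lambda^j\qquad(p\neq2),
\]
acting by right multiplication.

For $p=2$, the same argument shows that the homomorphisms from $Z^q$ to the modules $\Fr_*\Omega^{q'}$ are the multiples of the inclusion. A homomorphism $\Fr_*\Omega^q\to\Fr_*\Omega^{q'}$ sends $x\eta_q$ to $\alpha(x)\wedge\eta_q$, where $\alpha\in\Omega^*(\bA^1)$ satisfies $\alpha(c^2x)=c^2\alpha(x)$. So $\alpha$ is a multiple of $x$ or of $\d x$. Thus all homomorphisms between the $P_i$ are scalar multiples of identities or of composites in the chain
\[
 Z^0\hookrightarrow\Fr_*\Omega^0\xrightarrow{\d}Z^1\hookrightarrow\Fr_*\Omega^1\xrightarrow{\d}\cdots.
\]
The only relations are that the composites $Z^q\to Z^{q+1}$ vanish.

In particular, the non-isomorphisms from standard modules to a fixed standard module $P$ all land in one proper submodule of $P$. This submodule is $\Omega^{q-1}\wedge\Lambda^1$, $B^q$ or $Z^q$, according as $P$ is $\Omega^q$, $Z^q$ or $\Fr_*\Omega^q$. Let $M\to P$ be an epimorphism. By Proposition~\ref{prop:gen}, some composite $P'\to M\to P$ with $P'$ standard must be an isomorphism. Hence $P$ is projective. Since $P$ is generated by one section, $\Hom_\cO(P,-)$ commutes with direct sums.

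Now apply Freyd's theorem \cite[Theorem~3.1]{Mit72}: a cocomplete abelian category with a generating set of small projectives is equivalent to the category of additive presheaves on that set.
\end{proof}

\subsection{Proof of the main theorem}
Put $[n]=\{1,\dots,n\}$.

\begin{thm}\label{thm:decomp}
Let $p\neq2$ and $n,m\geq0$. For every modulus pair $\cX$, there is a natural isomorphism
\begin{equation}\label{eq:decomp}
 (\theta_S)_S\colon\cA_{n+1,m}(\cX)\xrightarrow{\simeq}\bigoplus_{S\subset[n]}\cD^{|S|+m}(\cX),
\end{equation}
where $\theta_S$ sends $[a_0,\dots,a_n;b_1,\dots,b_m;x]$ to the homomorphism
\begin{equation}\label{eq:theta}
 \omega\mapsto a_0\prod_{j\in[n]\smallsetminus S}a_j\ \bigwedge_{i\in S}\d a_i\wedge\bigwedge_{j=1}^m\dlog b_j\wedge x^*\omega.
\end{equation}
The assertions of Theorem~\ref{thm:main} on arbitrary $H\in\MPST$ also hold.
\end{thm}

Call a module \emph{finite} if it is a quotient of a finite sum of standard modules. The module $\cA(\cX)$ is generated by one section over $\cX^\circ$, so it is finite by Proposition~\ref{prop:gen}.

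\begin{lem}\label{lem:dual}
Let $\mathcal I\subset\Mod$ be a full subcategory of finite injective modules. Suppose that every finite module embeds in a finite sum of objects of $\mathcal I$. For finite $M$ and $U\in\Sm$, evaluation identifies $M(U)$ with the group of families of additive maps $\Hom_\cO(M,I)\to I(U)$ that are natural in $I\in\mathcal I$.
\end{lem}

\begin{proof}
Both groups are left exact functors of $M$. They agree for $M\in\mathcal I$ by Yoneda's lemma. Every finite module is the kernel of a homomorphism between finite sums of objects of $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
By Lemma~\ref{lem:mod}(2) and Proposition~\ref{prop:forms}(1),
\[
 \Hom_\cO(\cA(\cX),\Omega^q)=\Omega^q(\cX).
\]
Evaluation therefore defines a natural morphism $\theta\colon\cA(\cX)\to\cD^0(\cX)$ with $\theta[a;x](\omega)=a\,x^*\omega$. We first show that $\theta$ is an isomorphism.

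Suppose that $e=\dim_k\Omega^1_k$ is finite. Then $\Lambda$ is an exterior algebra on $e$ generators, hence a graded Frobenius algebra. Under Proposition~\ref{prop:equiv}, finite modules correspond to finite-dimensional $\Lambda$-modules. For $j\geq e$, the module $\Omega^j$ corresponds to a free module of rank one, which is the injective hull of $k$ in degree $j-e$. So Lemma~\ref{lem:dual} applies to $\mathcal I=\{\Omega^j\}_{j\geq e}$. It shows that the composite
\[
 \cA(\cX)(U)\xrightarrow{\theta}\cD^0(\cX)(U)\to\Hom_\Lambda\bigl(\Omega^{\geq e}(\cX),\Omega^{\geq e}(U)\bigr)
\]
is bijective. The second map is injective, because a form of degree $j<e$ on $U$ killed by $\Lambda^{e-j}$ is zero, as one sees in local coordinates. Hence $\theta$ is bijective.

If $e$ is infinite, then $p=0$. Resolving the singularities of $X$, which lie in $|D|$, and pulling back $D$ does not change $\cX$ in $\MCor$. So we may assume that $\cX=(\cX_0)_k$, where $\cX_0$ has smooth total space over a finitely generated subfield $k_0$. Put $\Lambda_0=\Omega^*_{k_0}$. Since $\Lambda$ is free over $\Lambda_0$, the description by local equations gives
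\[
 \Omega^*(\cX)=\Omega^*(\cX_0)\otimes_{\Lambda_0}\Lambda,
\]
and $\Omega^*(\cX_0)$ is finite-dimensional. Let $K/k$ be a function field. Chow groups with modulus commute with filtered unions of fields. Thus $\theta$ on $K$ is the colimit of the maps $\theta$ for $\cX_0$ on the finitely generated subextensions of $K/k_0$. These are bijective, and (R1) shows that $\theta$ is an isomorphism.

Apply this to $\Gap^{\otimes n}\otimes\Gmp^{\otimes m}\otimes\cX$, with coordinates $t_i$ and $y_j$, and pass to the summand cut out by the base points. By Lemma~\ref{lem:kunneth} for the prime field, the corresponding summand of the module of forms is
\[
 \bigoplus_{S\subset[n]}\ \prod_{j\in[n]\smallsetminus S}t_j\ \bigwedge_{i\in S}\d t_i\wedge\bigwedge_{j=1}^m\dlog y_j\wedge\Omega^*(\cX).
\]
This decomposition is natural in $\cX\in\MCor$, since wedge products are compatible with transfers. It gives \eqref{eq:decomp} and \eqref{eq:theta}.

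The case $n=0$ identifies $\cD^q(\cX)$ with $\cA_{1,q}(\cX)$. Hence the second isomorphism of Theorem~\ref{thm:main}(1) holds naturally for representable $H$. Both sides preserve colimits, so it holds for all $H$.

Finally, the assumption of Theorem~\ref{thm:main}(2) means that $\Lambda=k$. Put $V_q(H)=\Hom_\cO(\Omega^q,\cA(H))$. By Proposition~\ref{prop:equiv}, the functor $V$ preserves colimits and $\cA(H)\simeq\bigoplus_qV_q(H)\otimes_k\Omega^q$. The space $V_q(\cX)$ is finite-dimensional with dual $\Omega^q(\cX)$. Lemma~\ref{lem:kunneth} gives a natural isomorphism $V(H\otimes H')\simeq V(H)\otimes V(H')$ for representable objects, and it extends by colimits.
\end{proof}

\subsection{Characteristic two}

\begin{thm}\label{thm:two}
Let $p=2$.
\begin{enumerate}
\item For every modulus pair $\cX$ and $U\in\Sm$, evaluation identifies $\cA(\cX)(U)$ with the group of $k$-linear morphisms of sequences $J^\bullet(\cX)\to J^\bullet(U)$.
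\item For every $H\in\MPST$, the sheaf $\cA(H)$ is a direct sum of copies of $\Omega^q$, $Z^q$, $B^q$ and $\Omega^q/B^q$, for varying $q$.
\item One has $\cA_{n+1,m}\simeq Z^m\oplus\bigoplus_q(\Omega^{m+q})^{\oplus c_{n,q}}$, where $\sum_qc_{n,q}x^q=\sum_{j=1}^n(2+x)^j$.
\end{enumerate}
\end{thm}

\begin{proof}
A sequence as in Proposition~\ref{prop:equiv}(2) is a graded vector space with a homogeneous operator whose cube is zero. It is therefore a direct sum of homogeneous Jordan blocks. Each block is supported on an interval that contains no $[2q,2q+2]$. The possible intervals, and the corresponding quotients of the $P_i$, are as follows.
\[
\begin{array}{c|c}
 \text{interval}&\text{module}\\ \hline
 \{2q\}&Z^q/B^q\simeq\Omega^q\\
 \{2q+1\}&\Fr_*\Omega^q/Z^q\simeq B^{q+1}\\
 {[2q-1,2q]}&Z^q\\
 {[2q,2q+1]}&\Fr_*\Omega^q/B^q\\
 {[2q-1,2q+1]}&\Fr_*\Omega^q
\end{array}
\]
This proves (2).

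The injective object representing $V\mapsto V_i^\vee$ is supported on the longest allowed interval with least element $i$. By the table, it is $J^i$. It follows that the homomorphisms between the $J^i$ are the scalar multiples of the identities, $\d$, $\pi$ and $\d\pi$. Moreover, $\Hom_\cO(\cA(\cX),J^i)=J^i(\cX)$ by Proposition~\ref{prop:forms}(3). Thus Lemma~\ref{lem:dual} gives (1). The twist of the scalars does not affect $k$-linearity, since $k$ is perfect.

For (3), put $W^q=\Hom_\cO(\cA_{n+1,m},\Omega^q)$ and $\overline W{}^q=\Hom_\cO(\cA_{n+1,m},J^{2q})$. By Proposition~\ref{prop:forms}, the sequence we must decompose is
\[
 \overline W{}^0\xrightarrow{\d}W^1\xrightarrow{\pi}\overline W{}^1\xrightarrow{\d}W^2\to\cdots.
\]
Put $\eta=\bigwedge_{j=1}^m\dlog y_j$. By Lemma~\ref{lem:kunneth},
\[
 W=\bigotimes_{i=1}^n(k\,t_i\oplus k\,\d t_i\oplus k\,t_i^2)\otimes k\eta.
\]
As a complex, $W=k\omega_0\oplus W'$, where $\omega_0=(t_1\cdots t_n)^2\eta$ and $W'$ is acyclic. The Poincar\'e polynomial of $W'$ is $x^m((2+x)^n-1)$. Choose a basis of $W'$ consisting of pairs $u,\d u$ with $u$ homogeneous.

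The exact sequence of modules $0\to\Omega^q\to J^{2q}\to J^{2q+1}$ gives an exact sequence
\[
 0\to W\xrightarrow{C^{-1}}\overline W\xrightarrow{\d}W.
\]
The image of the last map consists of exact forms. The closed forms in $W$ are $k\omega_0\oplus\d W'$, and $\pi\omega_0=C^{-1}(t_1\cdots t_n\eta)\neq0$. So this image is $\d W'$, and the elements $\pi u$ form a basis of $\overline W/C^{-1}W$.

Our sequence is thus the direct sum of the strings $u\mapsto\pi u\mapsto\d u$, the string $\omega_0\mapsto\pi\omega_0$, and one-term strings spanning a complement of $\pi\omega_0$ in $C^{-1}W$. In degree zero, the initial term $u$ or $\omega_0$ is omitted. By (1), a string of length $l$ starting at index $i$ contributes $\Ker(J^i\to J^{i+l})$. So a string of the first kind contributes $\Omega^{\deg u}$, and the second string contributes $Z^m$. A one-term string in $\overline W{}^q$ contributes $Z^q/B^q\simeq\Omega^q$. The formula follows from
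\[
 \frac{(2+x)^n-1}{1+x}+(2+x)^n-1=\sum_{j=1}^n(2+x)^j.\qedhere
\]
\end{proof}

\begin{ex}
Let $E$ be an elliptic curve and $\cX=(E,\varnothing)$. If $p>2$, then $\cA(\cX)\simeq\Ga\oplus\Omega^1$. If $p=2$, then $J^\bullet(\cX)$ is $k\xrightarrow{0}k\to k$, and the last map is given by the Cartier operator on $H^0(E,\Omega^1)$. Hence $\cA(\cX)\simeq\Ga\oplus Z^1$ if $E$ is ordinary, and $\cA(\cX)\simeq\Ga\oplus B^1\oplus\Omega^1$ if $E$ is supersingular.
\end{ex}

\section{Canonical lifts}\label{sec:can}

For a modulus pair $\cX$, put
\[
 \tA_{r,s}(\cX):=h_{0,\Nis}\bigl(\tGa^{\otimes r}\otimes\tGm^{\otimes s}\otimes\Ztr(\cX)\bigr).
\]
This is again a quotient of $\Ga^{\otimes r}\otimes\Gm^{\otimes s}\otimes\Ztr(\cX^\circ)$. So the maps $\GaS\to\tGa$ and $\GmS\to\tGm$ induce an epimorphism $\cA_{r,s}(\cX)\to\tA_{r,s}(\cX)$.

For $p>0$, the sheaves $\cD^q(\cX)$ form a complex, with $\partial\xi=\d\circ\xi-(-1)^q\xi\circ\d$. For a form $\eta$ and a point $x$ of $\cX^\circ$, we have
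\begin{equation}\label{eq:partial}
 \partial\bigl(\eta\wedge x^*(-)\bigr)=\d\eta\wedge x^*(-).
\end{equation}

\begin{thm}\label{thm:can}
Let $\cX$ be a modulus pair, and let $n,m\geq0$.
\begin{enumerate}
\item If $p=0$, then $\cA_{n+1,m}(\cX)\simeq\tA_{n+1,m}(\cX)$.
\item If $p>2$ and $n\geq1$, then $\theta_{[n]}$ induces an isomorphism
\[
 \tA_{n+1,m}(\cX)\simeq\Coker\bigl(\partial\colon\cD^{n+m-1}(\cX)\to\cD^{n+m}(\cX)\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
A tensor product in $\MPST$ is generated by exterior products of sections. So a morphism $\theta$ from $\cA_{n+1,m}(\cX)$ to a reciprocity sheaf factors through $\tA_{n+1,m}(\cX)$ if it satisfies the following condition. For all $a_i\in\tGa(\cY_i)$ and $b_j\in\tGm(\cY'_j)$, the section $\theta[a_0,\dots,a_n;b_1,\dots,b_m;\mathrm{id}]$ has modulus $\bigotimes_i\cY_i\otimes\bigotimes_j\cY'_j\otimes\cX$. Note that $\dlog b_j\in\Omega^1(\cY'_j)$ always holds.

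(1) By Proposition~\ref{prop:forms}(2), we have $a_i\in\Omega^0(\cY_i)$. By Lemma~\ref{lem:fil}, each form \eqref{eq:theta} then has the required modulus. So the isomorphism \eqref{eq:decomp} factors through $\tA_{n+1,m}(\cX)$.

(2) Let $\bar\theta$ be the composite of $\theta_{[n]}$ with the projection to $\Coker\partial$. It is an epimorphism. By Proposition~\ref{prop:forms}(2), we have $\d a_i\in\Omega^1(\cY_i)$. Pull back to a geometric discrete valuation ring on which the divisor of $\cY_i$ has multiplicity $n_i$. Lemma~\ref{lem:fil} gives $a_i\in\fil_{n_i}\Omega^0_L+L^p$. Since $n\geq1$, formula \eqref{eq:partial} shows that $\bar\theta$ kills every symbol with a $p$-th power as an additive entry. We may therefore assume $a_i\in\fil_{n_i}$. By Lemma~\ref{lem:fil} and (R3), the map $\bar\theta$ factors through $\tA_{n+1,m}(\cX)$.

For $0\leq j\leq n$, let $\iota_j\colon\cA_{n,m}(\cX)\to\cA_{n+1,m}(\cX)$ insert $1$ as the entry $a_j$. By \eqref{eq:theta}, the image of $\iota_j$ for $j\geq1$ is the sum of the summands of \eqref{eq:decomp} with $j\notin S$. By \eqref{eq:partial}, we have $\theta_{[n]}\iota_0=\partial\theta_{[n-1]}$. Hence $\Ker\bar\theta$ is the sum of the images of the $\iota_j$.

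It remains to show that these images vanish in $\tA_{n+1,m}(\cX)$. By symmetry and by taking products with the other entries, it suffices to show that $[1,x]=0$ in $h_{0,\Nis}(\tGa\otimes\tGa)(L)$ for $L=k(x)$. Theorem~\ref{thm:decomp} gives the relations
\[
 [a,bc]-[ab,c]-[ac,b]+[abc,1]=0,\qquad[a^p,b]=[1,a^pb].
\]
Frobenius is an endomorphism of $\Ga$, and hence of $\tGa$. Apply it to the first entry in the first relation, and then use the second. We obtain
\[
 [1,a^p(b-b^p)(c-c^p)]=0\qquad(a,b,c\in L).
\]
Taking $b=c=x^p$ gives $[1,L^p]=0$. Taking $b=x$, $c=x^p$ and $a=(x-x^p)^{-1}$ gives $[1,x-x^p]=0$. Hence $[1,x]=0$.
\end{proof}

For $\cX=(\Spec k,\varnothing)$ this is Theorem~\ref{thm:canin}. We do not determine $\tA_{n+1,m}(\cX)$ when $p=2$, or when $p>0$ and $n=0$.

\begin{rem}
The introduction of \cite{RSY22} (arXiv version) states, on the basis of \cite{RY14}, that the tensor product of $\Ga$ with an abelian variety vanishes in characteristic zero. This conflicts with the results above, and we have not used it. Proposition~\ref{prop:forms} alone shows that it cannot hold in that generality. Let $E$ be an elliptic curve over $k=\Q$ with invariant differential $\omega\neq0$. For $a\in\tGa(\cY)$ and $x\in\widetilde E(\cY')$, the form $x^*\omega$ is regular at every valuation, so $a\,x^*\omega\in\Omega^1(\cY\otimes\cY')$. Thus $a\otimes x\mapsto a\,x^*\omega$ defines a nonzero morphism $h_{0,\Nis}(\tGa\otimes\widetilde E)\to\Omega^1$.
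\end{rem}

\appendix
\section{Presentations in characteristic two}\label{app}

Let $p=2$. We prove the substitute for (R5) that was used in Propositions~\ref{prop:gen} and~\ref{prop:equiv}. The arguments rely only on Section~\ref{sec:prelim}, Lemma~\ref{lem:pole} and the following two facts.

For a quadratic extension $E/L$ and $q\geq1$, one has $K^M_q(E)=K_1^M(E)\cdot K^M_{q-1}(L)$ \cite[Chapter~I, Section~5]{BT73}. By \cite[Lemma~4.2]{BK86}, a homomorphism on $L\otimes(L^\times)^{\otimes q}$ factors through $\Omega^q_L$ if it satisfies two conditions: it kills tensors with two equal multiplicative entries, and its value on $a\otimes a\otimes b_2\otimes\dots\otimes b_q$ is additive in $a$, where the value at $a=0$ is taken to be zero.

\begin{lem}\label{lem:delta}
Let $M\in\Mod$ and $\phi\colon\Gm\to M$. The section $e(t)=t\phi(t)$ extends to $\bA^1$, with $e(0)=0$. There is a semilinear morphism $\delta\colon\Ga\to M$ with $\delta(1)=0$ and
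\begin{equation}\label{eq:e}
 e(a+b)=e(a)+e(b)+\delta(ab).
\end{equation}
For a purely inseparable quadratic extension $E/L$ and $y\in E$, one has $\Tr_{E/L}e(y)=\delta(y^2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mod}(3), the section $e$ has modulus $(0)+3(\infty)$. It extends to $\bA^1$ by Lemma~\ref{lem:pole}. By (b), we have $e(t)=e(0)+w([t])$ with $w\colon\bW_2\to M$. Since $2M=0$,
\[
 e(0)=\nu_{3*}e=\nu_{3*}\bigl(t\phi(t^3)\bigr)=\nu_{3*}(t)\,\phi(t)=0,
\]
where $\nu_{3*}(t)=0$ is the additive trace. Put $\delta(t)=w(1-tT^2)$. Then \eqref{eq:e} follows from
\[
 (1-aT)(1-bT)\equiv(1-(a+b)T)(1-abT^2)\bmod T^3.
\]
Taking $a=b=1$ gives $\delta(1)=0$. The trace formula holds because the norm of $1-yT$ is $1-y^2T^2$. Finally, take $L=k(c,t)$ and $y^2=t$. Then
\[
 \delta(c^2t)=\Tr e(cy)=c\Tr e(y)+c\Tr(y)\phi(c)=c\,\delta(t).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:app}
Let $q\geq0$.
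\begin{enumerate}
\item The map $[a;b_1,\dots,b_q]\mapsto a^2\dlog b_1\wedge\dots\wedge\dlog b_q$ is an isomorphism of modules $\cA_{1,q}\simeq Z^q$.
\item Let $M\in\Mod$, and let $\psi\colon\Ga\otimes\Gm^{\otimes q}\to M$ be semilinear in the first variable. Then $\psi$ is the composite of $a\otimes b_1\otimes\dots\otimes b_q\mapsto a\bigwedge_j\dlog b_j$ with a module homomorphism $\Fr_*\Omega^q\to M$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts are clear for $q=0$, so let $q\geq1$.

(1) The map exists by Lemma~\ref{lem:mod}(3). For a function field $L$, (R5) gives a ring homomorphism $L\otimes K^M_*(L)\to\bigoplus_q\cA_{1,q}(L)$. Its image $R^*(L)$ is a commutative $L$-algebra, generated by the symbols $\{b\}=[1;b]$. These satisfy $\{b\}^2=0$ and $\{b\}\{1+b\}=0$.

Apply Lemma~\ref{lem:delta} to $\phi(b)=\{b\}$. By \eqref{eq:e}, we have $\delta(b)=e(b)+e(1+b)$. So $\delta(b)$ lies in $R^1(L)$ and maps to $\d b$. We claim that, for $a,b\in L^\times$,
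\begin{equation}\label{eq:rel}
 \delta(a)\{a\}=0,\qquad\delta(a)\delta(b)=\delta(ab)\{b\}.
\end{equation}
The first relation follows from the two relations among symbols. It implies $\delta(xy)\{y\}=\delta(xy)\{x\}$, so this expression is additive in $y$. It vanishes at $y=1$. Therefore, for $b\neq1$,
\begin{align*}
 \delta(a)\delta(b)&=\delta(ab^2)\{b\}+\delta(a(1+b)^2)\{1+b\}\\
 &=\delta(ab^2)\{b\}+\delta(a(1+b)b)\{b\}=\delta(ab)\{b\}.
\end{align*}
For $b=1$ both sides vanish.

Choose a $2$-basis $x_1,\dots,x_r$ of $L$. Put $x_I=\prod_{i\in I}x_i$ and $\ell_J=\prod_{j\in J}\{x_j\}$. Write $b=\sum_Ic_I^2x_I$ and apply \eqref{eq:e}. This shows that $\{b\}=b^{-1}e(b)$ is an $L$-linear combination of the $\{x_i\}$ and the $\delta(x_I)$. By \eqref{eq:rel}, the space $R^q(L)$ is then spanned by
\[
 \ell_J\quad(|J|=q),\qquad\delta(x_I)\ell_J\quad(I\neq\varnothing,\ |J|=q-1,\ \min I\notin J).
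\]
Their images form an $L^2$-basis of $Z^q_L$. Indeed, the de Rham complex is a direct sum indexed by the monomials $x_I$, and on the summand of $x_I$ the differential is the wedge product with $\sum_{i\in I}\dlog x_i$. Hence $R^q(L)\simeq Z^q_L$.

It remains to prove $\Tr_{E/L}R^q(E)\subset R^q(L)$ for finite $E/L$, since then $R^q(L)=\cA_{1,q}(L)$. We may assume that $E/L$ is separable or purely inseparable quadratic. In the first case $x_1,\dots,x_r$ is a $2$-basis of $E$. So $R^q(E)=E\cdot R^q(L)$, and the projection formula applies. In the second case, $R^q(E)$ is generated by the elements $a\{y\}\beta$ with $\beta\in K^M_{q-1}(L)$. If $y\in L$, we use the projection formula again. Otherwise $a=a_0+a_1y$ with $a_0,a_1\in L$, and
\[
 \Tr_{E/L}(a\{y\}\beta)=\bigl(a_0\{y^2\}+a_1\delta(y^2)\bigr)\beta\in R^q(L).
\]

(2) Replace $M$ by the image of $\Ga\otimes\Gm^{\otimes q}$ in $\Fr_*\Omega^q\oplus M$, which is a submodule by semilinearity. We must then show that the projection $M\to\Fr_*\Omega^q$ is bijective on function fields.

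Apply Lemma~\ref{lem:mod}(3) to $M^{\bA^1}$. With (R5), it shows that $\psi(a;-)$ factors through $K_q^M$. In particular, it kills symbols with a repeated entry. Next, apply Lemma~\ref{lem:delta} to $\phi=\psi(a;-,\beta)\colon\Gm\to M^S$, where $(a,\beta)$ are the coordinates of $S=\bA^1\times\bT^{q-1}$. With $y^2=t$, we obtain
\[
 \delta(t)=\Tr\psi(ay^2;y,\beta)=\psi(at;t,\beta).
\]
Thus $t\mapsto\psi(at;t,\beta)$ is additive and commutes with traces. By the Bloch--Kato presentation, the subgroup of $M(L)$ generated by the symbols with entries in $L$ maps bijectively onto $\Omega^q_L$.

As in (1), it remains to check that these subgroups are stable under traces. For separable $E/L$, this follows from $\Omega^q_E=E\otimes_L\Omega^q_L$ and the projection formula. For purely inseparable quadratic $E=L(y)$, we reduce as before to $\psi(a_0+a_1y;y,\beta)$, with $a_0,a_1,\beta$ defined over $L$. Since $\Tr(y)=0$, its trace is $\psi(a_0;y^2,\beta)$.
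\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[BT73]{BT73}
H.~Bass and J.~Tate, \emph{The Milnor ring of a global field}, Algebraic $K$-theory II, Lecture Notes in Math., vol.~342, Springer, 1973.

\bibitem[BK86]{BK86}
S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986).

\bibitem[CD12]{CD12}
D.-C.~Cisinski and F.~D\'eglise, \emph{Mixed Weil cohomologies}, Adv. Math. \textbf{230} (2012).

\bibitem[HS26]{HS26}
T.~Hiranouchi and R.~Sugiyama, \emph{Tensor products of additive groups as reciprocity sheaves}, arXiv:2611.26947.

\bibitem[IR17]{IR17}
F.~Ivorra and K.~R\"ulling, \emph{$K$-groups of reciprocity functors}, J. Algebraic Geom. \textbf{26} (2017).

\bibitem[KSY16]{KSY16}
B.~Kahn, S.~Saito and T.~Yamazaki, \emph{Reciprocity sheaves}, with two appendices by K.~R\"ulling, Compos. Math. \textbf{152} (2016).

\bibitem[KSY22]{KSY22}
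B.~Kahn, S.~Saito and T.~Yamazaki, \emph{Reciprocity sheaves, II}, Homology Homotopy Appl. \textbf{24} (2022).

\bibitem[vdK71]{vdK71}
W.~van der Kallen, \emph{Le $K_2$ des nombres duaux}, C. R. Acad. Sci. Paris S\'er. A \textbf{273} (1971).

\bibitem[Koi22]{Koi22}
J.~Koizumi, \emph{Steinberg symbols and reciprocity sheaves}, Ann. K-Theory \textbf{7} (2022); arXiv:2108.04163.

\bibitem[KM23]{KM23}
J.~Koizumi and H.~Miyazaki, \emph{A motivic construction of the de Rham--Witt complex}, arXiv:2301.05846.

\bibitem[MVW06]{MVW06}
C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr., vol.~2, Amer. Math. Soc., 2006.

\bibitem[Mit72]{Mit72}
B.~Mitchell, \emph{Rings with several objects}, Adv. Math. \textbf{8} (1972).

\bibitem[RS21]{RS21}
K.~R\"ulling and S.~Saito, \emph{Reciprocity sheaves and their ramification filtrations}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:1812.08716.

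\bibitem[RS22]{RS22}
K.~R\"ulling and S.~Saito, \emph{Ramification theory for reciprocity sheaves, III, Abbes--Saito formula}, arXiv:2204.10637.

\bibitem[RSY22]{RSY22}
K.~R\"ulling, R.~Sugiyama and T.~Yamazaki, \emph{Tensor structures in the theory of modulus presheaves with transfers}, Math. Z. \textbf{300} (2022); arXiv:1911.05291.

\bibitem[RY14]{RY14}
K.~R\"ulling and T.~Yamazaki, \emph{$K$-groups of reciprocity functors for $\mathbb G_a$ and abelian varieties}, J. K-Theory \textbf{14} (2014).

\bibitem[RY16]{RY16}
K.~R\"ulling and T.~Yamazaki, \emph{Suslin homology of relative curves with modulus}, J. Lond. Math. Soc. (2) \textbf{93} (2016).

\bibitem[Sai20]{Sai20}
S.~Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. \textbf{366} (2020).

\end{thebibliography}

\end{document}
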